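\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\add}{{\bf add}}
\newcommand{\sub}{{\bf sub}}
\newcommand{\inve}{{\bf inv}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\mathfrak g}

\title{On the existence and uniqueness of the space of generalized fluxes\\ for non-abelian loop quantum gravity}
\author{Claude}
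\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the space of generalized fluxes of loop quantum gravity for every compact connected gauge group, $\SU(2)$ included. Dittrich, Guedes and Oriti obtained this space for $\U(1)$, and showed that in the non-abelian case the usual $\star$-product is not cylindrically consistent. We show that twisting this product by a cyclic permutation makes it consistent, while fluxes still act by $\star$-multiplication. The Ashtekar--Lewandowski Hilbert space then takes the form $L^2_\star(\Eb,\dd\mu)$. A point of $\Eb$ is a flux along analytic curves, with piecewise constant quantized modulus and arbitrary direction. The space, the measure and the Fourier transform are covariant under analytic diffeomorphisms. For $\SU(2)$, the von Neumann algebra of the product is a direct sum of type ${\rm II}_1$ factors, apart from the vacuum. Finally, we classify all non-degenerate consistent products for which fluxes act by multiplication. Each one singles out an orientation of the analytic curves, and for a given orientation they are all isomorphic to the one constructed here.
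\end{abstract}

\noindent{\bf Keywords:} loop quantum gravity, flux representation, cylindrical consistency, direct limit, coadjoint orbits

\section{Introduction}

A quantum particle on the line can be described by square integrable functions of its position or of its momentum. The second description involves a space of momenta, a measure on it, and a product of functions through which the momentum operator acts. For a particle on a compact Lie group $G$ these ingredients are still available. Since the momenta do not commute, the product is now a non-commutative $\star$-product, namely the Fourier image of convolution.

Loop quantum gravity (LQG) on a fixed graph is a system of this kind, with one copy of $G=\SU(2)$ per edge. Holonomies play the role of positions, and the non-commuting fluxes \cite{ACZ} that of momenta. On the position side the graph can be removed. The projective limit over all graphs is the space $\overline{\mathcal A}$ of generalized connections, and the kinematical Hilbert space is $\ch_0=L^2(\overline{\mathcal A},\dd\mu_0)$ \cite{AL,TT}. On the momentum side, Baratin, Dittrich, Oriti and Tambornino \cite{BDOT} Fourier transformed each graph Hilbert space and obtained a representation in which fluxes act by $\star$-multiplication.

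\medskip

Dittrich, Guedes and Oriti \cite{DGO} asked whether the graph can be removed there too. That is, they asked for a space $\Eb$ of generalized fluxes and a measure $\mu$ such that
\begin{equation}\label{eq:question}
\ch_0\simeq L^2_\star(\Eb,\dd\mu)\,.
\end{equation}
They proved that convolution is compatible with the subdivision and the inversion of edges only when $G$ is abelian. For $\SU(2)$, the $\star$-products of the individual graphs therefore do not assemble into a $C^*$-algebra from which $\Eb$ could be recovered. For $\U(1)$ they found $\Eb$ as an inductive limit.

Later work has mostly changed either the representation or the algebra. The BF representation \cite{DG1,DG2,BDG,DL} is adapted to the coarse-graining of fluxes, but it is inequivalent to the one on $\ch_0$. Projective state spaces \cite{LT}, flux group algebras \cite{Kaminski} and inductive limits of holonomy-flux $C^*$-algebras \cite{ST3,ASS,BS} deal with operators acting on states. To our knowledge none of them gives a consistent product of the states themselves, and \eqref{eq:question} has remained open for non-abelian $G$.

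\medskip

In this paper we answer the question for every compact connected Lie group. The obstruction of \cite{DGO} concerns products that equal convolution on \emph{every} oriented graph. Asking that fluxes act by multiplication is weaker, and leaves just enough freedom. The idea is to write a state as a Wilson line with matrices inserted along it, and to multiply two states by multiplying their insertions point by point. Subdividing an edge inserts a unit matrix, which does not affect the product. We prove the following.
\begin{itemize}
\item[(i)] For each orientation of the analytic curves there is a cylindrically consistent product for which fluxes act by multiplication. On positively oriented graphs it agrees with that of \cite{BDOT}, except where consecutive edges of one curve carry the same non-abelian representation (Theorem \ref{thm:product}).
\item[(ii)] It defines an inductive limit $C^*$-algebra with a trace, whose $L^2$ space is $\ch_0$ (Theorem \ref{thm:algebra}).
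\item[(iii)] Equation \eqref{eq:question} holds for an explicit space $\Eb$ of $\fg^*$-valued fluxes, which reduces to that of \cite{DGO} for $\U(1)$ (Theorem \ref{thm:space}). The space, the measure and the transform do not depend on the orientation (Theorem \ref{thm:cov}).
\item[(iv)] For non-abelian $G$ the orientation cannot be avoided, and it determines the algebra up to isomorphism (Theorem \ref{thm:unique}).
\end{itemize}

Several ingredients are borrowed. The Fourier transform of a single compact group onto its integral coadjoint orbits is due to \cite{FGV,Wild}; for its use in LQG see \cite{ST2}, and also \cite{FK}. It is well known that subdividing a spin network edge produces a maximally entangled pair \cite{Donnelly,Livine}. That infinitely many such pairs give a type ${\rm II}_1$ factor goes back to Murray and von Neumann; see \cite{KSW}. The role of edge germs and of their orientation in limits of phase spaces is discussed in \cite{LT,ST3}.

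\medskip

Section \ref{sec:setup} recalls cylindrical consistency and introduces the bookkeeping of analytic curves. Section \ref{sec:main} contains the results, in the order above, and section \ref{sec:conc} discusses their scope. Two appendices collect the facts we need about germs of curves and about coadjoint orbits.

\section{Cylindrical consistency, lines and colourings}
\label{sec:setup}

Let $\Sigma$ be a real-analytic manifold of dimension at least two, and $G$ a compact connected Lie group with Lie algebra $\fg$. We label the irreducible unitary representations $(\pi_\lambda,V_\lambda)$ by dominant weights $\lambda\in\Lambda$, with $\lambda=0$ the trivial one, and put $d_\lambda=\dim V_\lambda$.

An \emph{edge} is an oriented compact arc in a one-dimensional embedded analytic submanifold of $\Sigma$. A \emph{graph} is a finite set of edges that meet at most in their endpoints. Closed edges are always subdivided, which does not change any limit. Graphs form a directed set under refinement $\gamma\prec\gamma'$. The spaces $\ch_\gamma=L^2(G^\gamma)$ of functions of the holonomies $h_e$ are related by isometries composed of
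\begin{equation*}
(\add\, f)(h_1,h_2)=f(h_1)\,,\qquad(\sub\, f)(h_1,h_2)=f(h_1h_2)\,,\qquad(\inve\, f)(h)=f(h^{-1})\,,
\end{equation*}
and $\ch_0$ is their inductive limit \cite{AL,TT}. We regard each $\ch_\gamma$ as a subspace of $\ch_0$.

For a labelling $\boldsymbol\lambda=(\lambda_e)\in\Lambda^\gamma$, let $\cd_{\gamma,\boldsymbol\lambda}$ be the span of the matrix elements of $\bigotimes_e\pi_{\lambda_e}(h_e)$. We call it a \emph{block}. The algebraic sum of the blocks is denoted $\cd_\gamma$. The union $\cd=\bigcup_\gamma\cd_\gamma$ is the span of the spin network functions, not necessarily gauge invariant, and is dense in $\ch_0$.

A \emph{cylindrically consistent product} is an associative bilinear product on $\cd$ for which every $\cd_\gamma$ is a subalgebra. Equivalently, it is a family of products on the $\cd_\gamma$ for which all the refinement maps are homomorphisms.

\paragraph{Lines.}
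Let $\cl$ be the set of all germs of one-dimensional analytic submanifolds of $\Sigma$. For $x\in\cl$ we write $\bar x\in\Sigma$ for the point at which the germ is based. As shown in appendix \ref{app:lines}, $\cl$ is a one-dimensional Hausdorff manifold whose components are open intervals and circles. We call them \emph{lines}; they are the maximal analytic curves of $\Sigma$. Every edge $e$ lifts to an arc in $\cl$, whose endpoints we denote by $s(e),t(e)\in\cl$. Curves that cross in $\Sigma$ do not meet in $\cl$.

Fix an orientation $o$ of $\cl$, that is, one for each line. A graph is \emph{positive} if all its edges are oriented according to $o$. Any graph becomes positive after inverting some edges, and this does not change the subspace $\cd_\gamma$. Two positive graphs $\gamma\prec\gamma'$ are related by $\add$ and $\sub$ alone. For a positive graph, the half-open arcs $[e):=[s(e),t(e))\subset\cl$ are pairwise disjoint.

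\paragraph{Colourings.}
A labelling $\boldsymbol\lambda$ of a positive graph $\gamma$ defines a step function $c:\cl\to\Lambda$, equal to $\lambda_e$ on $[e)$ and to $0$ elsewhere. We call such a function a \emph{colouring}, and say that $\gamma$ is \emph{adapted} to it. The set of colourings is denoted $\cc$. Positive refinements of an adapted graph are adapted, and distinct labellings of one graph give distinct colourings. We write $c(x-)$ for the value of $c$ just before $x$.

A \emph{run} of $c$ is a connected component of a level set $c^{-1}(\lambda)$ with $\lambda\neq0$. There are finitely many runs, and each is a half-open arc $[a,b)$ or a whole circle. On an adapted graph, a run is a union $[e_1)\cup\dots\cup[e_n)$ with $t(e_i)=s(e_{i+1})$. When discussing one run we abbreviate $h_i=h_{e_i}$, and write $\pi$, $V$, $d$ for its representation, representation space and dimension. The \emph{mass} of a colouring is
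\begin{equation}\label{eq:mass}
m(c)=\prod_{\text{runs of }c}d^{\,2}\,.
\end{equation}

If $c(x-)\neq0$, the points just before $x$ lie in some run $r$. We put $x^c=x$ if $x\in r$. Otherwise $r=[a,x)$, and we put $x^c=a$. In other words, the end of a run is identified with its beginning. The map $x\mapsto x^c$ is a bijection from $\{c(x-)\neq0\}$ onto $\{c(x)\neq0\}$.

\paragraph{Fluxes.}
A \emph{direction} $\ell$ is a point $x\in\cl$ together with one of the two ways of leaving it along its line. Given $f\in\cd$ and $k\in G$, represent $f$ on a graph with an edge $e$ that starts along $\ell$, and define $T_\ell(k)f$ by substituting $k^{-1}h_e$ for $h_e$. This defines a unitary representation of $G$ on $\ch_0$. Its generators
\begin{equation*}
J_\ell(\xi)=-i\,\tfrac{\dd}{\dd t}\,T_\ell(\exp t\xi)\big|_{t=0}\,,\qquad\xi\in\fg\,,
\end{equation*}
are the elementary, one-sided flux operators \cite{ALarea}. Up to a constant factor, the flux through a surface $S$ with smearing function $\eta:S\to\fg$ is
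\begin{equation}\label{eq:flux}
\hat E(S,\eta)=\tfrac12\sum_\ell\epsilon(\ell,S)\,J_\ell(\eta(\bar x))\,.
\end{equation}
Here $\epsilon(\ell,S)=\pm1$ if $\ell$ starts on $S$ and leaves it upwards or downwards, and $\epsilon(\ell,S)=0$ otherwise.

The orientation labels the two directions at $x$ as $(x,\pm)$. We write $L_x=T_{(x,+)}$ and $R_x=T_{(x,-)}$. On a positive graph, $L_{s(e)}(k)$ substitutes $k^{-1}h_e$ for $h_e$, and $R_{t(e)}(k)$ substitutes $h_ek$ for $h_e$.

\section{The space of generalized fluxes}
\label{sec:main}

We first build the product, then complete it to a $C^*$-algebra, and then realize its elements as functions of fluxes. The last two subsections examine the only choice made along the way, the orientation $o$.

\subsection{A consistent $\star$-product for non-abelian groups}

For each colouring consider the algebraic infinite tensor product
\begin{equation*}
\cb_c=\bigotimes_{x\in\cl}\End V_{c(x)}\,.
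\end{equation*}
It is spanned by tensors $\bigotimes_xA_x$ with $A_x=1$ for all but finitely many $x$. The factors with $c(x)=0$ are scalars and will be omitted. The algebra $\cb_c$ has a unit $1_c$, an involution $\dagger$, and a tracial state $\tau_c$, the product of the normalized matrix traces. We set
\begin{equation*}
\cb=\bigoplus_{c\in\cc}\cb_c\,,\qquad\tau=\sum_{c\in\cc}m(c)\,\tau_c\,,
\end{equation*}
where the direct sum is algebraic.

If $\gamma$ is adapted to $c$, let $\cb_{\gamma,c}\simeq\bigotimes_{e\in\gamma}\End V_{\lambda_e}$ be the subalgebra of tensors that are trivial away from the points $s(e)$. Every element of $\cb_c$ lies in some $\cb_{\gamma,c}$. Define a linear map $\Psi$ on $\cb_{\gamma,c}$ by
\begin{equation}\label{eq:Psi}
\Psi\Big(\bigotimes_xA_x\Big)=\prod_{\text{runs}}d\,\tr\Big(\pi(h_n)^{-1}A_n\cdots\pi(h_2)^{-1}A_2\,\pi(h_1)^{-1}A_1\Big)\,,\qquad A_i:=A_{s(e_i)}\,.
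\end{equation}
For a closed run, cyclicity of the trace makes the choice of the first edge irrelevant.

\begin{lemma}\label{lem:Psi}
The right-hand side of \eqref{eq:Psi}, as an element of $\cd$, does not depend on $\gamma$. The resulting map $\Psi:\cb\to\cd$ is a linear bijection. It maps $\cb_{\gamma,c}$ onto the corresponding block $\cd_{\gamma,\boldsymbol\lambda}$, and
\begin{equation}\label{eq:iso}
\langle\Psi(a),\Psi(b)\rangle=\tau(a^\dagger b)\,,\qquad a,b\in\cb\,.
\end{equation}
\end{lemma}

\begin{proof}
Two adapted graphs have a common positive refinement, so it suffices to check $\add$ and $\sub$. Adding an edge of colour $0$, or subdividing one, does not affect any run. If an edge $e_i=e'e''$ of a run is subdivided, the tensor has the factor $1$ at the new point $s(e'')$. The formula is then unchanged, because
\begin{equation*}
\pi(h_{e''})^{-1}\,1\,\pi(h_{e'})^{-1}A_i=\pi(h_{e'}h_{e''})^{-1}A_i\,.
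\end{equation*}

Clearly $\Psi(\cb_{\gamma,c})\subset\cd_{\gamma,\boldsymbol\lambda}$. Distinct colourings give distinct blocks of a common adapted graph, and these are orthogonal. For one colouring the inner product factorizes over the runs, since they involve disjoint sets of edges. The factor of one run in \eqref{eq:Psi} is
\begin{equation*}
d\sum_{p,q}\prod_{i=1}^n\big(\pi(h_i)^{-1}\big)_{p_iq_i}(A_i)_{q_ip_{i-1}}\,,\qquad p_0:=p_n\,.
\end{equation*}
By Schur orthogonality, the monomials $\prod_i(\pi(h_i)^{-1})_{p_iq_i}$ are orthogonal and have squared norm $d^{-n}$. Two such factors, with insertions $A_i$ and $B_i$, therefore have inner product $d^2\prod_id^{-1}\tr(A_i^\dagger B_i)$. This proves \eqref{eq:iso}, and hence injectivity. Finally, $\cb_{\gamma,c}$ and $\cd_{\gamma,\boldsymbol\lambda}$ both have dimension $\prod_ed_{\lambda_e}^2$.
\end{proof}

We now define the product on $\cd$ by
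\begin{equation}\label{eq:star}
\Psi(a)\star\Psi(b):=\Psi(ab)\,,
\end{equation}
and use $\Psi$ to identify $\cd$ with $\cb$. An element of the direct product $\prod_c\cb_c$ multiplies $\cb$ from either side. We need two families of such elements. The $c$-component of $U_x(k)$ is $\pi_{c(x)}(k)$ placed at $x$. The $c$-component of $U'_x(k)$ is $\pi_{c(x-)}(k)$ placed at $x^c$, and is $1_c$ if $c(x-)=0$.

To compare $\star$ with convolution, we use on each block the Fourier coefficient
\begin{equation*}
\hat f=\int\dd h\,f(h)\bigotimes_e\pi_{\lambda_e}(h_e)\,,\qquad\text{so that}\qquad\widehat{f*f'}=\hat f\hat f'\,.
\end{equation*}
For a run with $n$ edges, let $C$ be the cyclic shift of $V^{\otimes n}$ that satisfies $\tr\big(C\,B_1\otimes\dots\otimes B_n\big)=\tr(B_n\cdots B_1)$.

\begin{theorem}\label{thm:product}
The product \eqref{eq:star} is cylindrically consistent. For all $f\in\cd$, $x\in\cl$ and $k\in G$,
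\begin{equation}\label{eq:LR}
L_x(k)f=U_x(k)\star f\,,\qquad R_x(k)f=f\star U'_x(k)^{-1}\,.
\end{equation}
On a positive graph, different blocks multiply to zero, and within one block
\begin{equation}\label{eq:twist}
\widehat{f\star f'}=\hat f\,K\,\hat f'\,,\qquad K=\bigotimes_{\text{\rm runs}}d^{\,n-1}C^{-1}\,.
\end{equation}
In particular, $\star$ equals convolution on every block in which each run has $n=1$ or $d=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Psi}, $\cd_\gamma$ corresponds to the sum of the $\cb_{\gamma,c}$ over the colourings to which $\gamma$ is adapted. This is a subalgebra of $\cb$, which proves consistency.

For \eqref{eq:LR}, represent $f$ on a positive graph in which $x$ is both a source and a target. On an edge of colour $0$ both sides act trivially. On a run, substituting $k^{-1}h_i$ for $h_i$ in \eqref{eq:Psi} replaces $A_i$ by $\pi(k)A_i$. Substituting $h_ik$ for $h_i$ replaces $A_{i+1}$ by $A_{i+1}\pi(k)^{-1}$, where $A_{n+1}:=A_1$. The matrix $A_{i+1}$ sits at the point $t(e_i)^c$, as required.

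For \eqref{eq:twist} it suffices to treat one run. With $a=A_1\otimes\dots\otimes A_n$, the factor in \eqref{eq:Psi} equals $d\,\tr\big(aC\bigotimes_i\pi(h_i)^{-1}\big)$. The inversion formula $f=d^n\tr\big(\hat f\bigotimes_i\pi(h_i)^{-1}\big)$ then gives $\widehat{\Psi(a)}=d^{1-n}aC$. Hence $\widehat{\Psi(a)}\,d^{n-1}C^{-1}\,\widehat{\Psi(b)}=d^{1-n}abC=\widehat{\Psi(ab)}$.
\end{proof}

It is instructive to see how the two obstructions of \cite{DGO} disappear. Take $f,f'$ on a single edge, with $\hat f=A$ and $\hat f'=B$. After subdivision their coefficients are $d^{-1}(A\otimes1)C$ and $d^{-1}(B\otimes1)C$, where $C$ is the flip. Convolution yields $d^{-2}A\otimes B$, which is not the subdivision of $AB$. Inserting $K=d\,C^{-1}$ yields $d^{-1}(AB\otimes1)C$, which is. As for $\inve$, it is an anti-automorphism of convolution. Accordingly, a negatively oriented edge carries the opposite convolution product.

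\subsection{The algebra of generalized fluxes as an inductive limit}

Let $\fA_c$ be the $C^*$-completion of $\cb_c$, and let $\fA$ be the $c_0$-direct sum of the $\fA_c$. As in the abelian case, the algebra $\fA$ and the Hilbert space $\ch_0$ are two different completions of $\cd$. Let $\ch_c\subset\ch_0$ be the closure of $\cb_c$, and $P_c$ the projection onto it. We write $p_\lambda$ for the minimal central projections of the group algebra $C^*(G)\simeq\bigoplus_\lambda\End V_\lambda$.

\begin{theorem}\label{thm:algebra}
\begin{itemize}
\item[\rm(i)] $\fA$ is the inductive limit, over positive graphs, of $C^*$-algebras isomorphic to $C^*(G^\gamma)$. The elementary connecting maps are
\begin{equation*}
\add:\ a\mapsto a\otimes p_0\,,\qquad\sub:\ a\mapsto\sum_\lambda ap_\lambda\otimes p_\lambda\,.
\end{equation*}
Its primitive ideal space is the discrete set $\cc$, and $\ch_0=L^2(\fA,\tau)$.
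\item[\rm(ii)] The operators $L_x(k)$ generate the von Neumann algebra $M$ of left $\star$-multiplications. The operators $R_x(k)$ generate its commutant $M'$, the algebra of right $\star$-multiplications.
\item[\rm(iii)] $M=\bigoplus_cM_c$, where $M_c$ acts on $\ch_c$. If all colours of $c$ are one-dimensional then $M_c=\mathbb C$. Otherwise $M_c$ is a factor of type ${\rm II}_1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The closure of $\cd_\gamma$ in $\fA$ is the $c_0$-sum of the algebras $\bigotimes_e\End V_{\lambda_e}$, which is $C^*(G^\gamma)$. The union of these closures is dense. The connecting maps put a unit matrix at the new source point, in the colour $0$ for $\add$ and in the colour of the old edge for $\sub$. Each $\fA_c$ is an inductive limit of full matrix algebras under unital embeddings. It is therefore simple and has $\tau_c$ as its only tracial state. This gives the primitive ideal space, and the last claim is \eqref{eq:iso}.

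(iii) By \eqref{eq:iso}, $\ch_c$ is the GNS space of $m(c)\tau_c$. Since the trace is unique, the weak closure $M_c$ of $\fA_c$ is a finite factor. If some run has $d>1$, it contributes infinitely many tensor factors. Then $M_c$ is infinite-dimensional, hence of type ${\rm II}_1$.

(ii) Let $N$ be the von Neumann algebra generated by the $L_x(k)$. By \eqref{eq:LR}, $N\subset M$. The isotypic projection of the representation $L_x$ for the weight $\lambda$ lies in $N$, and equals $Q_{x,\lambda}=\sum_{c:\,c(x)=\lambda}P_c$. Hence $P_c=\bigwedge_{x\in\cl}Q_{x,c(x)}$ lies in $N$. By irreducibility of $\pi_{c(x)}$, the operators $P_cL_x(k)$ span the factor $\End V_{c(x)}$ at $x$. Thus $M_c\subset N$ for all $c$, and $N=M$.

The same argument applies to the $R_x(k)$. Their isotypic projections detect the values $c(x-)$, which also determine $c$, and $x^c$ ranges over all points of non-zero colour. So they generate all right multiplications. Finally, on the $L^2$ space of a finite von Neumann algebra, left and right multiplications are commutants of each other \cite[Ch.~V.2]{Tak}.
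\end{proof}

For $\SU(2)$, every sector except the vacuum is thus of type ${\rm II}_1$. On a fixed graph the flux algebra is of type I, so this is a property of the continuum limit.

\subsection{The space of generalized fluxes by group Fourier transform}

Let $\co_\lambda\subset\fg^*$ be the coadjoint orbit through $\lambda$, with invariant probability measure $\nu_\lambda$. Each $X\in\co_\lambda$ determines a coherent state projector $\Pi_X\in\End V_\lambda$. The symbol of a matrix $A$ is the function $\sigma(A)(X)=\tr(\Pi_XA)$. Its properties are listed in Lemma \ref{lem:symbols}.

A \emph{generalized flux} is a map $X:\cl\to\fg^*$ for which there is a colouring $c$ with $X(x)\in\co_{c(x)}$ for all $x$. The colouring is determined by $X$, because the orbits are disjoint. The space of generalized fluxes and its measure are
\begin{equation}\label{eq:E}
\Eb=\bigsqcup_{c\in\cc}\Eb_c\,,\qquad\Eb_c=\prod_{x\in\cl}\co_{c(x)}\,,\qquad\mu\big|_{\Eb_c}=m(c)\bigotimes_{x\in\cl}\nu_{c(x)}\,.
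\end{equation}
Each $\Eb_c$ is compact in the product topology, so $\Eb$ is locally compact. For $\SU(2)$, a generalized flux assigns a vector in $\mathbb R^3$ to each point of finitely many analytic arcs. Its length is a half-integer, constant along each arc, and its direction is arbitrary.

We define the Fourier transform $\cf$ on $\cd$ as follows. For $a=\bigotimes_xA_x\in\cb_c$,
\begin{equation}\label{eq:F}
\cf(a)(X)=\prod_x\tr\big(\Pi_{X(x)}A_x\big)\quad\text{for }X\in\Eb_c\,,\qquad\cf(a)=0\quad\text{outside }\Eb_c\,.
\end{equation}
This is a continuous function with compact support. Since $\sigma$ is injective, so is $\cf$, and we can set $\cf(f)\star\cf(f'):=\cf(f\star f')$. Consider also the coordinate functions
\begin{equation*}
X_x(\xi)=\langle X(x),\xi\rangle\,,\qquad X'_x(\xi)=\langle X(x^c),\xi\rangle\quad\text{on }\Eb_c\,,
\end{equation*}
where the second is zero if $c(x-)=0$. On each $\Eb_c$ they are symbols of elements of $\cb_c$, so they can be $\star$-multiplied with elements of $\cf(\cd)$.

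\begin{theorem}\label{thm:space}
\begin{itemize}
\item[\rm(i)] For $f,f'\in\cd$,
\begin{equation*}
\langle f,f'\rangle=\int_{\Eb}\dd\mu\ \overline{\cf(f)}\star\cf(f')\,.
\end{equation*}
Hence $\cf$ extends to a unitary map from $\ch_0$ onto $L^2_\star(\Eb,\dd\mu)$, the completion of $\cf(\cd)$ in this inner product.
\item[\rm(ii)] The flux operators act on $u\in\cf(\cd)$ by
\begin{equation}\label{eq:J}
J_{(x,+)}(\xi)\,u=X_x(\xi)\star u\,,\qquad J_{(x,-)}(\xi)\,u=-\,u\star X'_x(\xi)\,.
\end{equation}
\item[\rm(iii)] Evaluation $\omega_X(a)=\cf(a)(X)$ embeds $\Eb$ homeomorphically into the space of pure states of $\fA$. For abelian $G$ its image is the whole Gel'fand spectrum.
\item[\rm(iv)] If Stratonovich--Weyl symbols are used in \eqref{eq:F} instead of $\sigma$, the transform extends to an isometry of $\ch_0$ into the ordinary space $L^2(\Eb,\dd\mu)$. Its range is the closure of $\cf(\cd)$ in that space.
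\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{lem:symbols}(a,b), $\overline{\cf(a)}=\cf(a^\dagger)$ and $\int\cf(a)\,\dd\mu=\tau(a)$. The claim then follows from \eqref{eq:iso}.

(ii) Differentiate \eqref{eq:LR} at the identity and apply Lemma \ref{lem:symbols}(c).

(iii) For $X\in\Eb_c$, the functional $\omega_X$ restricts to a vector state on each full matrix algebra $\cb_{\gamma,c}$, and vanishes on the other sectors. It therefore extends to a state of $\fA$. The restrictions are pure and the union of the $\cb_{\gamma,c}$ is dense in $\fA_c$, so $\omega_X$ is pure. The map $X\mapsto\omega_X$ is weak-$*$ continuous. It is injective because $\omega_X$ determines $c$ and every $\Pi_{X(x)}$. Hence it is a homeomorphism on each compact set $\Eb_c$. The images of different $\Eb_c$ are separated by the open conditions $\omega(1_c)>\frac12$. For abelian $G$, each $\Eb_c$ is a point and $\fA=c_0(\cc)$.

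(iv) By Lemma \ref{lem:symbols}(e), the Stratonovich--Weyl map $W$ is an isometry from $\End V_\lambda$, with its normalized trace, into $L^2(\co_\lambda,\nu_\lambda)$. It sends $1$ to $1$ and has the same range as $\sigma$. Its tensor product over $x$ is therefore well defined and isometric on $\cb_c$, with range $\cf(\cb_c)$. Both sides carry the same factor $m(c)$.
\end{proof}

Equation \eqref{eq:J} determines all the operators \eqref{eq:flux}. The generic case is especially simple. Suppose $S$ meets the closed runs and arcs of $c$ only transversally, and away from the endpoints of the runs. At each intersection we then have $x^c=x$ and $\epsilon((x,-),S)=-\epsilon((x,+),S)$. For $u$ supported in $\Eb_c$ this gives
\begin{equation}\label{eq:jordan}
\hat E(S,\eta)\,u=\tfrac12\big(E\star u+u\star E\big)\,,\qquad E(X)=\sum_x\epsilon\big((x,+),S\big)\,\langle X(x),\eta(\bar x)\rangle\,.
\end{equation}
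The function $E$ is the classical flux through $S$ of the distributional electric field $X$.

\paragraph{The kernel.}
The transform has an integral kernel. Let $f\in\cd_\gamma$ with $\gamma$ positive. Then $\cf(f)$ vanishes on $\Eb_c$ unless $\gamma$ is adapted to $c$. In that case it depends only on the variables $X_e=X(s(e))$. Taking $a=\bigotimes_e\Pi_{X_e}$ in \eqref{eq:iso} gives
\begin{equation}\label{eq:kernel}
\cf(f)(X)=\int\dd h\,f(h)\prod_{\text{runs}}d^{\,n-1}\tr\Big(\Pi_{X_1}\pi(h_1)\,\Pi_{X_2}\pi(h_2)\cdots\Pi_{X_n}\pi(h_n)\Big)\,.
\end{equation}
For a single edge this is the transform of \cite{Wild}, with plane waves ${\rm e}_h(X)=\tr(\Pi_X\pi(h))$. Along a run, the kernel is not the product of the plane waves of the individual edges. This is where the construction departs from \cite{BDOT,DGO}.

\paragraph{Consistency conditions for fluxes.}
Regard $\cf(f)$ as a function $u$ of the variables $X_e\in\bigcup_\lambda\co_\lambda$. By \eqref{eq:F}, the elementary moves become
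\begin{equation}\label{eq:glue}
(\add\,u)(X_1,X_2)=u(X_1)\,\delta_{0,X_2}\,,\qquad(\sub\,u)(X_1,X_2)=u(X_1)\,\delta_{[X_1],[X_2]}\,,
\end{equation}
where $[X]$ is the orbit of $X$. An added edge carries no flux. The two halves of a subdivided edge carry the same orbit, while the direction on the second half is a new variable.

This exhibits $\Eb$ as a limit of mixed type. It is an inductive limit in the orbits, since $\cc$ is the inductive limit of the sets $\Lambda^\gamma$ under $\lambda\mapsto(\lambda,0)$ and $\lambda\mapsto(\lambda,\lambda)$. It is a projective limit in the directions, since $\Eb_c$ is the projective limit of the spaces $\prod_{e\in\gamma}\co_{\lambda_e}$ over adapted graphs. For $\U(1)$ the orbits are the integers and only the inductive part survives. We then recover the space, the product and the consistency conditions of \cite{DGO}, with $\mu$ the counting measure.

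\subsection{More on orientations and diffeomorphisms}

We now add a subscript to indicate the orientation. Given two orientations $o$ and $o'$, define $\iota:\Eb_o\to\Eb_{o'}$, $X\mapsto X'$, as follows. On the lines where $o$ and $o'$ agree, $X'=X$. On the other lines, a run $[a,b)$ of colour $\lambda$ becomes the run $(a,b]$ with the dual colour $\lambda^*$, and
\begin{equation}\label{eq:iota}
X'(x)=-X(x)\quad\text{for }a<x<b\,,\qquad X'(b)=-X(a)\,.
\end{equation}
On a closed run we put $X'=-X$, and away from the new runs $X'=0$.

\begin{theorem}\label{thm:cov}
The map $\iota$ is a measure-preserving homeomorphism, and $\cf_{o'}(f)\circ\iota=\cf_o(f)$ for all $f\in\cd$. These maps are compatible for any three orientations, so $\Eb$, $\mu$ and $\cf$ are canonically independent of $o$. Analytic diffeomorphisms of $\Sigma$ act on $\Eb$ by measure-preserving homeomorphisms, and $\cf$ intertwines this action with the usual one on $\ch_0$. The same holds for the Stratonovich--Weyl transform.
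\end{theorem}

\begin{proof}
The map $\iota$ relabels the factors of $\Eb_c$ and applies $X\mapsto-X$ to some of them. The latter maps $(\co_\lambda,\nu_\lambda)$ onto $(\co_{\lambda^*},\nu_{\lambda^*})$. The mass \eqref{eq:mass} is unchanged. So $\iota$ is a measure-preserving homeomorphism. Reversing a line twice gives the identity, which proves compatibility.

Let $\pi^*(g)=\pi(g^{-1})^T$ be the dual representation. Transposing inside the trace gives
\begin{equation*}
\tr\big(\pi(h_n)^{-1}A_n\cdots\pi(h_1)^{-1}A_1\big)=\tr\big(\pi^*(h_1)A_2^T\,\pi^*(h_2)A_3^T\cdots\pi^*(h_n)A_1^T\big)\,.
\end{equation*}
The right-hand side is the trace in \eqref{eq:Psi} for the reversed run $e_n^{-1},\dots,e_1^{-1}$. Its insertions are $A_i^T$ at the point $s(e_i)$ for $i\geq2$, and $A_1^T$ at the point $t(e_n)$. Lemma \ref{lem:symbols}(d,e) now gives $\cf_{o'}(f)\circ\iota=\cf_o(f)$ for both kinds of symbols.

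An analytic diffeomorphism $\varphi$ acts on $\cl$. Its unitary $\hat\varphi$ on $\ch_0$ substitutes $h_{\varphi(e)}$ for $h_e$. By \eqref{eq:Psi} and \eqref{eq:F},
\begin{equation*}
\cf_{\varphi(o)}(\hat\varphi f)(X\circ\varphi^{-1})=\cf_o(f)(X)\,.
\end{equation*}
The map $X\mapsto X\circ\varphi^{-1}$ is a measure-preserving homeomorphism from $\Eb_o$ to $\Eb_{\varphi(o)}$, and it commutes with the identifications $\iota$. Composing with them gives the required action.
\end{proof}

The proof also shows how the product changes. Reversing a line transposes the insertions on it, and so reverses the order in which they are multiplied. The symmetrized product in \eqref{eq:jordan} is insensitive to this, as it must be.

\subsection{Uniqueness of the product}

It remains to see whether some other product could do without an orientation. We call a cylindrically consistent product $\bullet$ \emph{admissible} if it satisfies two conditions.
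\begin{itemize}
\item[(A1)] It is non-degenerate on each graph. That is, if $u\in\cd_\gamma$ and either $u\bullet\cd_\gamma=0$ or $\cd_\gamma\bullet u=0$, then $u=0$.
\item[(A2)] Each elementary flux acts by multiplication from one side. That is, each direction $\ell$ is of \emph{left type}, meaning $T_\ell(k)(u\bullet v)=(T_\ell(k)u)\bullet v$ for all $k,u,v$, or of \emph{right type}, meaning $T_\ell(k)(u\bullet v)=u\bullet(T_\ell(k)v)$ for all $k,u,v$.
\end{itemize}
On a fixed graph, the product of \cite{BDOT} satisfies (A1), and (A2) for the directions at the ends of the edges. We make no assumption about the inner product or about a choice of plane waves.

\begin{theorem}\label{thm:unique}
Let $G$ be non-abelian, and let $\bullet$ be an admissible product.
\begin{itemize}
\item[\rm(i)] There is a unique orientation $o$ for which all $(x,+)$ are of left type and all $(x,-)$ are of right type.
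\item[\rm(ii)] With $\star$ the product of this orientation,
\begin{equation}\label{eq:homotope}
u\bullet v=u\star w\star v\,,\qquad w=(w_c)_{c\in\cc}\,,
\end{equation}
where each $w_c$ is invertible and belongs to $\cb_{\gamma,c}$ for every $\gamma$ adapted to $c$. Conversely, every such $w$ defines an admissible product.
\item[\rm(iii)] The map $u\mapsto u\star w$ is an algebra isomorphism $(\cd,\bullet)\to(\cd,\star)$ that commutes with all $L_x(k)$.
\item[\rm(iv)] The product $\bullet$ is not invariant under any analytic diffeomorphism that maps an edge to its inverse.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $e$ be an edge, and let $\ell,\ell'$ be the directions pointing into $e$ from its two ends. We claim that they cannot have the same type.

Suppose both are of left type, and consider the algebra $\cd_e$ of the graph $\{e\}$. For $v\in\cd_e$, the map $u\mapsto u\bullet v$ commutes with both left and right translations of $G$. The blocks of $\cd_e$ are inequivalent irreducible $G\times G$-modules, so this map is a scalar on each block. Any two such maps commute, and therefore $u\bullet(v\bullet v'-v'\bullet v)=0$ for all $u,v,v'\in\cd_e$. By (A1), $\cd_e$ is commutative. Hence $T=T_\ell$ can be moved onto either factor of a product, and
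\begin{equation*}
T(k)T(k')(u\bullet v)=(T(k')u)\bullet(T(k)v)=T(k')T(k)(u\bullet v)\,.
\end{equation*}
Thus $\big([T(k),T(k')]u\big)\bullet v=0$ for all $u,v\in\cd_e$, and (A1) gives $[T(k),T(k')]=0$ on $\cd_e$. Since the regular representation is faithful, $G$ is abelian, a contradiction. If both directions are of right type, the same argument applies to the opposite product. This proves the claim.

Every direction points into some edge, so the claim implies that it has exactly one type. Now take an open arc $I\subset\cl$ small enough that its compact subarcs are lifts of edges, and orient it temporarily. For all $x<y$ in $I$, the directions $(x,+)$ and $(y,-)$ have opposite types. It follows that all $(x,+)$ in $I$ have one type and all $(x,-)$ have the other. So the directions of left type define an orientation of $\cl$.

(ii) Fix a positive graph $\gamma$ and a finite sum $\mathcal S$ of its blocks. The blocks are labelled by inequivalent irreducible representations of $G^\gamma$. By \eqref{eq:LR} and Burnside's theorem, the operators $\prod_eL_{s(e)}(k_e)$ restricted to $\mathcal S$ therefore span all left $\star$-multiplications by elements of $\mathcal S$. Likewise the operators $\prod_eR_{t(e)}(k_e)$ span all right $\star$-multiplications, since $e\mapsto t(e)^c$ only permutes the tensor factors within each run.

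Any finite subset of $\cd$ lies in such a sum $\mathcal S$. Hence (A2) implies
\begin{equation*}
(a\star u)\bullet(v\star b)=a\star(u\bullet v)\star b\qquad\text{for all }a,b,u,v\in\cd\,.
\end{equation*}
For $a\in\cb_c$ and $b\in\cb_{c'}$, take $u=1_c$ and $v=1_{c'}$. Then $a\bullet b=a\star(1_c\bullet1_{c'})\star b$, which vanishes unless $c=c'$. This is \eqref{eq:homotope}, with $w_c=1_c\bullet1_c$.

The case $a=b=1_c$ shows that $w_c\in\cb_c$. If $\gamma$ is adapted to $c$, then $1_c\in\cd_\gamma$, so consistency gives $w_c\in\cd_\gamma\cap\cb_c=\cb_{\gamma,c}$. If $w_c$ were not invertible in this matrix algebra, some non-zero $u\in\cb_{\gamma,c}$ would satisfy $u\star w_c=0$, contradicting (A1).

Conversely, for any such $w$ the product \eqref{eq:homotope} is associative, preserves each $\cd_\gamma$, and is non-degenerate there. It satisfies (A2) by \eqref{eq:LR}.

(iii) The map is bijective, and $(u\star w\star v)\star w=(u\star w)\star(v\star w)$. It commutes with left multiplications.

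(iv) We have $\hat\varphi\,T_\ell(k)\,\hat\varphi^{-1}=T_{\varphi(\ell)}(k)$. If $\hat\varphi$ were an automorphism of $\bullet$, then $\varphi$ would preserve types. But a diffeomorphism that inverts $e$ exchanges the two directions pointing into $e$, and their types are opposite.
\end{proof}

For $\Sigma=\mathbb R^3$, a rotation by $180^\circ$ inverts a straight segment. So there is no diffeomorphism invariant admissible product for non-abelian $G$. This extends the obstruction of \cite{DGO} from convolution to all admissible products, and shows exactly what remains of it. Subdivision can be accommodated, and inversion can be accommodated only at the cost of an orientation.

\section{Conclusion and Outlook}
\label{sec:conc}

The kinematical Hilbert space of LQG has a continuum momentum space for every compact connected gauge group. It is the measure space \eqref{eq:E}, reached by the Fourier transform \eqref{eq:kernel}, and fluxes act on it by multiplication with the consistent product \eqref{eq:twist}. For abelian groups this is the construction of \cite{DGO}. For non-abelian groups the product needs an orientation of the analytic curves and is otherwise unique up to isomorphism, while the space, the measure and the transform need no choice at all.

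We end with two limitations, each of which suggests further work.

\begin{description}
\item[Gauge invariance and holonomies.] Like \cite{DGO}, we have worked before imposing the Gauss constraint. Consider a point of $\Sigma$ through which a single run passes once and at which no run ends. By \eqref{eq:LR}, a gauge transformation there conjugates the insertion, and so rotates $X(x)$. Gauge invariant states therefore depend, in each sector, on only finitely many directions. The type ${\rm II}_1$ structure thus belongs to the kinematical space. Holonomy operators are carried over by the unitary map $\cf$ and change the colouring according to the Clebsch--Gordan rules. It would be useful to have their action on symbols in closed form.

\item[Beyond the analytic category.] Analyticity enters through the fact that a curve has a unique continuation. A semianalytic diffeomorphism can bend a run and so split it in two, and Theorem \ref{thm:cov} makes no claim about such maps. One could try to continue runs through all bivalent points of the coloured graph. We have not investigated what becomes of the product in that setting.
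\end{description}

\appendix

\section{The space of lines}
\label{app:lines}

We use the following consequence of the identity theorem. Let $N,N'$ be one-dimensional embedded analytic submanifolds through $p$, and suppose $N\cap N'$ accumulates at $p$. The analytic functions that define $N$ near $p$ vanish on a sequence of points of $N'$ tending to $p$, and hence on a neighbourhood of $p$ in $N'$. So $N$ and $N'$ have the same germ at $p$.

Each such $N$ maps injectively into $\cl$, by sending a point to the germ of $N$ there. The set of points at which $N$ and $N'$ have the same germ is open in both. These maps therefore form an atlas of $\cl$, in which $x\mapsto\bar x$ is an analytic immersion.

Germs at different points of $\Sigma$ are separated by this continuous map. Suppose two distinct germs at $p$, represented by $N$ and $N'$, could not be separated. Then $N\cap N'$ would accumulate at $p$, and the germs would coincide. Hence $\cl$ is Hausdorff. A Riemannian metric on $\Sigma$ pulls back to $\cl$, and arc length identifies each component with an open interval or a circle. In particular $\cl$ is orientable.

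An edge $e\subset N$ lifts to $\cl$ through the chart of $N$. By the first paragraph, the lift does not depend on $N$, even at the endpoints. The lifts of distinct edges of a graph have no common points other than endpoints, because this already holds in $\Sigma$. Two positive edges with the same source in $\cl$ would overlap. So the arcs $[e)$ of a positive graph are disjoint.

\section{Symbols on coadjoint orbits}
\label{app:symbols}

The material in this appendix is standard \cite{Simon,Perelomov,FGV,Wild}. Let $v\in V_\lambda$ be a unit highest weight vector, and extend $\lambda$ to $\fg$ by zero on the root spaces. The stabilizer in $G$ of the line $\mathbb Cv$ equals the stabilizer of $\lambda\in\fg^*$ \cite{Simon,Perelomov}. For $X={\rm Ad}^*_g\lambda$, the projector $\Pi_X$ onto $\pi_\lambda(g)v$ is therefore well defined. We realize $V_{\lambda^*}$ as the dual of $V_\lambda$, and equip $\End V_\lambda$ with the inner product $d_\lambda^{-1}\tr(A^\dagger B)$.

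\begin{lemma}\label{lem:symbols}
The equivariant map $\sigma:\End V_\lambda\to L^2(\co_\lambda,\nu_\lambda)$, $\sigma(A)(X)=\tr(\Pi_XA)$, has the following properties.
\begin{itemize}
\item[\rm(a)] It is injective, $\sigma(1)=1$, and $\sigma(A^\dagger)=\overline{\sigma(A)}$.
\item[\rm(b)] $\int\sigma(A)\,\dd\nu_\lambda=d_\lambda^{-1}\tr A$.
\item[\rm(c)] $\sigma\big({-i}\,\dd\pi_\lambda(\xi)\big)(X)=\langle X,\xi\rangle$.
\item[\rm(d)] $\co_{\lambda^*}=-\co_\lambda$ and $\sigma(A^T)(-X)=\sigma(A)(X)$.
\item[\rm(e)] The Stratonovich--Weyl map $W=\sigma(\sigma^\dagger\sigma)^{-1/2}$ is an isometry with the same range as $\sigma$. It also satisfies {\rm(a)}, {\rm(b)} and {\rm(d)}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Only injectivity needs an argument. We show that the $\Pi_X$ span $\End V_\lambda=V_\lambda\otimes V_\lambda^*$. Their span is invariant under $\fg_{\mathbb C}$ and contains $v\otimes v^*$, where $v^*$ is a lowest weight vector. Lowering operators annihilate $v^*$ and generate $V_\lambda$ from $v$, so the span contains $V_\lambda\otimes v^*$. If it contains $V_\lambda\otimes\phi$, then by the Leibniz rule it contains $V_\lambda\otimes Y\phi$ for every $Y\in\fg_{\mathbb C}$. Irreducibility of $V_\lambda^*$ completes the argument.

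(b) By Schur's lemma, $\int\Pi_X\,\dd\nu_\lambda=d_\lambda^{-1}1$.

(c) At $X=\lambda$ this holds because root vectors change the weight of $v$. It extends to the orbit by equivariance.

(d) The vector $v^*$ lies in the $G$-orbit of a highest weight vector of $V_\lambda^*$. So $\Pi_X^T=\Pi_Y$ for some $Y\in\co_{\lambda^*}$. Since $\dd\pi_{\lambda^*}=-\dd\pi_\lambda^T$, part (c) gives $Y=-X$.

(e) $W$ is the isometric part in the polar decomposition of the injective map $\sigma$. By (b), $\sigma^\dagger(1)=1$, so $W(1)=1$. Then $\int W(A)\,\dd\nu_\lambda=\langle W(1),W(A)\rangle=d_\lambda^{-1}\tr A$. The remaining identities say that $\sigma$ intertwines certain unitary or antiunitary maps, and this passes to the polar decomposition.
\end{proof}

For $\SU(2)$ and spin $j$, the orbit is a sphere with unit normal $n$. The range of $\sigma$ and $W$ consists of the spherical harmonics of degree at most $2j$. The angular momenta have symbols $\sigma(J_i)=j\,n_i$. By equivariance, $W(J_i)$ is a positive multiple of $n_i$, and the isometry property gives $W(J_i)=\sqrt{j(j+1)}\,n_i$. In the Stratonovich--Weyl picture, fluxes thus multiply by the coordinates of a sphere whose radius is the area eigenvalue.

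\end{document}
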